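\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\jac}{\operatorname{jac}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Nodal Statistics of Planar Random Waves:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nourdin, Peccati and Rossi (2019) proved that the nodal length of Berry's real random wave and the number of phase singularities of the complex wave are asymptotically Gaussian at high energy, with the variances predicted by Berry (2002). We give one short proof of both theorems, exact constants included. It is built on a single function, the mean nodal density of the wave after a deterministic shift. The Taylor series of this function gives both the Wiener chaos expansion and the long-distance expansion of the two-point function. At long distance the covariance of the wave and its gradient reduces to a rotation, and both variance constants come from averaging one quartic polynomial over rotations.
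\end{abstract}

\section{Introduction}

This paper gives a short proof of the two main theorems of Nourdin, Peccati and Rossi \cite{NPR}, on the high-energy fluctuations of the zero sets of real and complex planar random waves. As in \cite{NPR}, we show that the fourth Wiener chaos dominates. What changes is how the chaotic components are found and estimated. We need no approximation of the Dirac mass, no table of Hermite coefficients or covariances, and no partition of the domain into cells. The real and complex cases are treated together.

We use no earlier result about random waves. The tools we quote are the Kac--Rice, Cameron--Martin and Wick formulae, the fourth moment theorem, and the leading asymptotics of $J_0$ and $J_1$. Each is stated where it is used.

\medskip
\noindent{\bf Some conventions.} Throughout, $\D\subset\R^2$ is the closure of a nonempty bounded open set with Lipschitz boundary. Every convex body is such a set. Constants implied by $O(\cdot)$ and $\ll$ depend at most on $\D$. We write $Z$ for a standard Gaussian variable, $\|\cdot\|_2$ for the norm of $L^2(\P)$, and $d_W$ for the $1$-Wasserstein distance. Convergence in $d_W$ implies convergence in distribution, and $d_W(X,Y)\le\|X-Y\|_2$.

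\subsection{Berry's Random Wave Model}

Let $f$ be the centered Gaussian field on $\R^2$ with covariance
\[
\E[f(x)f(y)]=J_0(|x-y|),
\]
introduced in \cite{Be77}, and let $\widehat f$ be an independent copy. Almost surely, $f$ is smooth and $\Delta f=-f$. For $E>0$ put $k=2\pi\sqrt E$. The real and complex waves of energy $E$ are
\[
B_E(x)=f(kx),\qquad B_E^{\mathbb C}(x)=f(kx)+i\widehat f(kx).
\]
We study the \emph{nodal length} and the \emph{number of phase singularities} in $\D$:
\[
\mathcal L_E=\operatorname{length}\big(B_E^{-1}(0)\cap\D\big),\qquad
\mathcal N_E=\#\big((B_E^{\mathbb C})^{-1}(0)\cap\D\big).
\]

\subsection{Main results}

\begin{theorem}\label{thL}
For every $E>0$, $\E[\mathcal L_E]=\area(\D)\,\pi\sqrt{E/2}$. As $E\to\infty$,
\[
\var(\mathcal L_E)=\frac{\area(\D)}{512\pi}\log E+O(1),\qquad
d_W\bigg(\frac{\mathcal L_E-\E[\mathcal L_E]}{\sqrt{\var(\mathcal L_E)}},Z\bigg)\ll\frac1{\sqrt{\log E}}.
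\]
\end{theorem}

\begin{theorem}\label{thN}
For every $E>0$, $\E[\mathcal N_E]=\area(\D)\,\pi E$. As $E\to\infty$,
\[
\var(\mathcal N_E)=\frac{11\area(\D)}{32\pi}E\log E+O(E),\qquad
d_W\bigg(\frac{\mathcal N_E-\E[\mathcal N_E]}{\sqrt{\var(\mathcal N_E)}},Z\bigg)\ll\frac1{\sqrt{\log E}}.
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.4 of \cite{NPR}, which give the means, the leading terms of the variances and convergence in distribution when $\D$ is a $C^1$ convex body. The error terms and the wider class of domains are by-products of the proof, and we claim no priority for them. In particular, the rate for $\mathcal N_E$ on convex domains is in \cite{Sm}.
\end{remark}

\subsection{Further related work}

Berry \cite{Be02} found both variances by a semi-rigorous expansion of the two-point function. Wigman \cite{Wi} made such an expansion rigorous for the nodal length on the sphere. The dominance of the fourth chaos was discovered on the torus \cite{MPRW,DNPR} and then established on the sphere \cite{MRW}.

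In the plane, Peccati and Vidotto \cite{PV} extended \cite{NPR} to several domains at once. Vidotto \cite{Vi} used the estimates of \cite{NPR} to reduce $\mathcal L_E$ to the integral of $H_4(B_E)$. Smutek \cite{Sm} treated two waves of different energies, and used symmetries to organize the covariance computations. Central limit theorems for integrals of Hermite polynomials of the wave were recently completed by Grotto \cite{Gr}.

Two works are closest to ours in purpose. Gass \cite{Ga} develops a general spectral theory for the variance of chaotic components. From it he derives variance asymptotics and central limit theorems for nodal volumes of Euclidean random waves in all dimensions, without term-by-term computations. Stecconi and Todino \cite{ST} simplify the chaos expansion of the nodal volume of a scalar field by averaging over directions.

\section{Outline of the paper}

\subsection{On the proofs of the main results}\label{ss:outline}

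Let $n\in\{1,2\}$ and define $\psi:\R^2\to\R^n$ by $\psi=f$ if $n=1$ and $\psi=(f,\widehat f)$ if $n=2$. Put $U=k\D$, and let $V$ be the length ($n=1$) or the cardinality ($n=2$) of $\psi^{-1}(0)\cap U$. Thus
\begin{equation}\label{scaling}
\mathcal L_E=V/k\quad(n=1),\qquad \mathcal N_E=V\quad(n=2).
\end{equation}
The two cases differ only through the constants
\begin{equation}\label{constants}
(m,c)=\Big(\frac1{2\sqrt2},\,1\Big)\quad(n=1),\qquad (m,c)=\Big(\frac1{4\pi},\,88\Big)\quad(n=2).
\end{equation}
Write $V[q]$ for the projection of $V$ onto the $q$th Wiener chaos of $\psi$. We show that $\E[V]=m\area(U)$ and that, as $k\to\infty$,
\[
\big\|V-\E[V]-V[4]\big\|_2\ll k,\qquad \var(V[4])=\frac{c\,m^2}{32\pi}\area(U)\log k+O(k^2).
\]
The fourth cumulant of $V[4]$ turns out to be $O(k^4)$, which gives the Gaussian limit.

\subsection{Further comparison with previous work}

The overall plan, the use of Green's identity for $V[2]$, and the final appeal to the fourth moment theorem are taken from \cite{NPR}, and go back in part to \cite{MPRW,DNPR}. The remaining steps compare as follows.

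\begin{itemize}
\item[(i)] In \cite{NPR} the chaos expansion rests on an $L^2$ approximation of $V$ and on Hermite coefficients computed in \cite{MPRW,DNPR}. We obtain it by applying the Kac--Rice formula to a shifted wave. Reading chaotic projections from shifts is a classical idea \cite{Str}, and a shifted Gaussian vector is used in \cite{MPRW} to expand the Euclidean norm.

\item[(ii)] The variance constants are obtained in \cite{NPR} by adding up $21+55$ covariance asymptotics. We use instead the factorization \eqref{far} of the long-distance covariance. It shows that only one quartic polynomial matters, and this polynomial has the same form for $n=1$ and $n=2$. To our knowledge this derivation of the constants is new.

\item[(iii)] In \cite{NPR,Sm} the higher chaoses are summed after a partition into singular and non-singular cells. We bound them all at once by a Taylor remainder of the two-point function. The expansion is that of \cite{Be02,Wi}, but its coefficients need not be computed, because they are the covariances of the chaotic components. A general bound for the tail of the chaos expansion is proved in \cite{Ga}.

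\item[(iv)] We estimate one fourth cumulant, in place of the contractions of sixteen integrals. The estimate is a variant of \cite[Lemma 8.1]{NPR} and of the diagram computation in \cite{Vi}.
\end{itemize}

\subsection{Plan}

Section \ref{s:chaos} derives the chaos expansion. Sections \ref{s:two}, \ref{s:four} and \ref{s:high} treat the second, fourth and higher components. Section \ref{s:proofs} bounds the fourth cumulant and concludes.

\section{Nodal statistics and Wiener chaos}\label{s:chaos}

\subsection{Covariance structure}

Set
\[
\xi(x)=\big(\psi(x),\sqrt2\,\partial_1\psi(x),\sqrt2\,\partial_2\psi(x)\big)\in(\R^n)^3,\qquad C(z)=\E[\xi(0)\xi(z)^T].
\]
Differentiating $J_0(|x-y|)$ shows that $\xi(x)$ is a standard Gaussian vector and that, for $r>0$,
\[
C(re_1)=\begin{pmatrix}
J_0(r)&\sqrt2J_0'(r)&0\\
-\sqrt2J_0'(r)&-2J_0''(r)&0\\
0&0&-2J_0'(r)/r
\end{pmatrix}.
\]
Here and in \eqref{far}, each entry stands for a multiple of the $n\times n$ identity. By isotropy, rotating $z$ conjugates $C(z)$ by the same rotation of the last two blocks.

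Put $\theta=r-\pi/4$. Up to errors $O(r^{-3/2})$, one has $J_0(r)=\sqrt{2/(\pi r)}\cos\theta$ and $J_0'(r)=-J_1(r)=-\sqrt{2/(\pi r)}\sin\theta$ \cite[9.2.1]{AS}. Since $J_0''=-J_0-J_0'/r$, we get for $r\ge1$
\begin{equation}\label{far}
\begin{gathered}
C(re_1)=\sqrt{\frac2{\pi r}}\;AR_\theta A^T+O(r^{-3/2}),\\
A=\begin{pmatrix}1&0\\0&\sqrt2\\0&0\end{pmatrix},\qquad
R_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}.
\end{gathered}
\end{equation}
In particular the operator norm satisfies
\begin{equation}\label{decay}
\|C(z)\|\ll(1+|z|)^{-1/2}.
\end{equation}

\subsection{The first two moments}

We use the following Kac--Rice formulae \cite[Theorems 6.2, 6.3, 6.8, 6.9 and Propositions 6.5, 6.12]{AW}. Let $X:\R^2\to\R^n$ be a smooth Gaussian field, not necessarily centered, such that the density of $(X(x),DX(x))$ exists and is bounded uniformly in $x$. Let $V_X$ be the length or the cardinality of $X^{-1}(0)\cap U$, and put $j_X=\det(DX\,DX^T)^{1/2}$. Then
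\[
\E[V_X]=\int_U p_{X(x)}(0)\,\E[j_X(x)\mid X(x)=0]\,dx,
\]
where $p$ denotes a density. If moreover $(X(x),X(y))$ is nondegenerate for $x\ne y$, then
\[
\E[V_X^2]=(n-1)\E[V_X]+\int_{U^2}p_{X(x),X(y)}(0,0)\,\E[j_X(x)j_X(y)\mid X(x)=X(y)=0]\,dx\,dy.
\]

For $u=(u_0,u_1,u_2)\in(\R^n)^3$, put $\jac(u)=\sqrt{(u_1^2+u_2^2)/2}$ if $n=1$ and $\jac(u)=\frac12|\det(u_1,u_2)|$ if $n=2$. Then $j_\psi=\jac(\xi)$. With $\gamma$ the standard Gaussian density on $\R^{3n}$, define
\[
\mu(du)=\jac(u)\,\delta_0(du_0)\,du_1\,du_2,\qquad \Phi(w)=\int\gamma(u-w)\,\mu(du).
\]
The function $\Phi$ is smooth. For a smooth deterministic $h:\R^2\to\R^n$, the first formula reads
\begin{equation}\label{shift}
\E[V_{\psi+h}]=\int_U\Phi\big(h,\sqrt2\,\partial_1h,\sqrt2\,\partial_2h\big)\,dx.
\end{equation}
The measure $\mu$, and hence $\Phi$, is invariant under a change of sign of any one block and under rotations of the last two blocks. Let $\Phi_q$ be the homogeneous term of degree $q$ in the Taylor series of $\Phi$ at $0$. It has the same symmetries, so it vanishes for odd $q$.

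\begin{lemma}\label{l:Phi}
For $a,b\in\R^n$, and with $m$ as in \eqref{constants},
\begin{equation}\label{Phi}
\Phi(a,b,0)=m\,e^{-|a|^2/2}\Big(1+\frac{|b|^2}4-\frac{|b|^4}{64}+O(|b|^6)\Big).
\end{equation}
In particular, $\E[V]=m\area(U)$.
\end{lemma}

\begin{proof}
Let $N$ be a standard Gaussian vector in $\R^2$, and regard $b$ as a vector of $\R^2$. We claim that
\[
\Phi(a,b,0)=m\,e^{-|a|^2/2}\sqrt{2/\pi}\;\E|N+b|.
\]
For $n=1$ this is the definition of $\Phi$. For $n=2$ it follows by integrating out $u_2$ first, since $\E|\det(v,N)|=\sqrt{2/\pi}\,|v|$.

The even function $s\mapsto\E|Z+s|$ has second derivative $\sqrt{2/\pi}\,e^{-s^2/2}$, so it equals $\sqrt{2/\pi}\,(1+s^2/2-s^4/24+O(s^6))$. Also, $|v|$ is $\pi/2$ times the average of $|v\cdot e|$ over unit vectors $e$. The averages of $(b\cdot e)^2$ and $(b\cdot e)^4$ are $|b|^2/2$ and $3|b|^4/8$, which gives \eqref{Phi}. For the mean, take $h=0$ in \eqref{shift}.
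\end{proof}

Since $|J_0(r)|<1$ for $r>0$, the second Kac--Rice formula applies to $\psi$:
\begin{equation}\label{second}
\E[V^2]=(n-1)\,m\area(U)+\int_{U^2}K(y-x)\,dx\,dy,
\end{equation}
where
\[
K(z)=\frac{\E[j_\psi(0)j_\psi(z)\mid\psi(0)=\psi(z)=0]}{(2\pi)^n\,(1-J_0(|z|)^2)^{n/2}}.
\]

\begin{lemma}\label{l:L2}
The function $K$ is locally integrable on $\R^2$. Hence $V\in L^2(\P)$.
\end{lemma}

\begin{proof}
Let $r=|z|$. The denominator of $K$ is continuous, positive for $r>0$, and of order $r^n$ as $r\to0$. The conditioning leaves $\psi$ centered and Gaussian, and does not increase the variance of any linear functional. So the numerator is bounded, which settles the case $n=1$.

For $n=2$, let $e=z/r$, so that $j_\psi\le|\partial_e\psi|\,|\partial_{e^\perp}\psi|$. Under the conditioning, $\partial_e\psi(0)$ equals $\partial_e\psi(0)-(\psi(z)-\psi(0))/r$. By Taylor's formula, the unconditional variance of this vector is $O(r^2)$. The same holds at $z$. By H\"older's inequality the numerator is $O(r^2)$, so $K$ is bounded near $0$.
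\end{proof}

\subsection{Chaotic expansions}

We recall some Wick calculus; see \cite[Chapters 2 and 3]{Ja}. On real polynomials we use the Fischer inner product
\[
\langle P,Q\rangle=\big(P(\partial)Q\big)(0).
\]
The monomials are orthogonal for it, and $\|u^\alpha\|^2=\alpha!$. Let $P,Q$ be homogeneous of degree $q$, and let $M$ be a matrix of the appropriate size. Then
\begin{equation}\label{fischer}
\langle P\circ M,Q\rangle=\langle P,Q\circ M^T\rangle=\frac1{q!}(\partial_u\cdot M\partial_v)^q\,P(u)Q(v),
\end{equation}
because all three equal $P(\partial_u)Q(\partial_v)e^{u\cdot Mv}$ at $u=v=0$. In particular, orthogonal changes of variables preserve the inner product.

For a standard Gaussian vector $\zeta$, the Wick polynomial $\wick{P(\zeta)}$ is the value of $P(\partial_u)e^{u\cdot\zeta-|u|^2/2}$ at $u=0$. Equivalently, each power $\zeta_i^p$ is replaced by the Hermite polynomial $H_p(\zeta_i)$. It belongs to the $q$th chaos. Suppose that $\zeta,\eta$ are standard and jointly Gaussian, with $M=\E[\zeta\eta^T]$. Differentiating $\E[e^{u\cdot\zeta-|u|^2/2}e^{v\cdot\eta-|v|^2/2}]=e^{u\cdot Mv}$ gives
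\begin{equation}\label{wick}
\E\big[\wick{P(\zeta)}\;\wick{Q(\eta)}\big]=\langle P\circ M,Q\rangle.
\end{equation}

\begin{proposition}\label{p:chaos}
For every $q\ge0$,
\[
V[q]=\int_U\wick{\Phi_q(\xi(x))}\,dx\qquad\text{and}\qquad \E\big[V[q]^2\big]=\int_{U^2}K_q(y-x)\,dx\,dy,
\]
where $K_q(z)=\langle\Phi_q\circ C(z),\Phi_q\rangle$.
\end{proposition}

\begin{proof}
Let $Y$ be a finite linear combination of values of the coordinates of $\psi$, with unit variance. Put $h(x)=\E[Y\psi(x)]$ and $w(x)=\E[Y\xi(x)]$. The Cameron--Martin formula \cite[Chapter 14]{Ja} says that, under the measure $e^{tY-t^2/2}d\P$, the field $\psi$ has the law that $\psi+th$ has under $\P$. By Lemma \ref{l:L2} and \eqref{shift},
\[
\sum_{q\ge0}\frac{t^q}{q!}\E[VH_q(Y)]=\E\big[Ve^{tY-t^2/2}\big]=\int_U\Phi(tw(x))\,dx.
\]
Comparing coefficients of $t^q$, and then using \eqref{wick} with $\eta=Y$, we get
\[
\E[VH_q(Y)]=q!\int_U\Phi_q(w(x))\,dx=\E\Big[H_q(Y)\int_U\wick{\Phi_q(\xi(x))}\,dx\Big].
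\]
The variables $H_q(Y)$ span a dense subspace of the $q$th chaos, so the first formula follows. The second follows from it by \eqref{wick}.
\end{proof}

\section{Second chaotic components}\label{s:two}

\begin{lemma}\label{l:two}
One has $\|V[2]\|_2\ll k$.
\end{lemma}

\begin{proof}
By \eqref{Phi} and the symmetries of $\Phi$, we have $\Phi_2(w)=\frac m4(|w_1|^2+|w_2|^2-2|w_0|^2)$. The constants produced by Wick ordering cancel. Since $\Delta\psi=-\psi$, Green's identity gives
\[
V[2]=\frac m2\int_U\big(|\nabla\psi|^2-|\psi|^2\big)\,dx=\frac m2\int_{\partial U}\psi\cdot\partial_\nu\psi\,ds,
\]
where $\nu$ is the outer normal. The last integrand is bounded in $L^2(\P)$, and the perimeter of $U$ is $\per(U)=k\per(\D)$.
\end{proof}

\section{Fourth chaotic components}\label{s:four}

By \eqref{far}, at long distance $K_4$ involves $\Phi_4$ only through $Q=\Phi_4\circ A$. By \eqref{Phi}, for both values of $n$,
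\[
Q(a,b)=\Phi_4(a,\sqrt2\,b,0)=m\Big(\frac{|a|^4}8-\frac{|a|^2|b|^2}4-\frac{|b|^4}{16}\Big),\qquad a,b\in\R^n.
\]

\begin{lemma}\label{l:avg}
The average of $\langle Q\circ R_\theta,Q\rangle$ over $\theta\in[0,2\pi]$ is $c\,m^2/256$, with $c$ as in \eqref{constants}.
\end{lemma}

\begin{proof}
Let $\overline Q$ be the average of $Q\circ R_\theta$. Averaging over a group of isometries is an orthogonal projection, so the required number is $\langle\overline Q,Q\rangle=\|\overline Q\|^2$.

Put $S=|a|^2+|b|^2$ and $T=|a|^2-|b|^2$. Put $W=0$ if $n=1$ and $W=\det(a,b)$ if $n=2$. Then
\[
Q=\frac m{64}\big(5T^2+6ST-3S^2\big),\qquad S\circ R_\theta=S,\qquad T\circ R_\theta=T\cos2\theta-2(a\cdot b)\sin2\theta.
\]
So $T$ averages to $0$, and $T^2$ averages to $\frac12T^2+2(a\cdot b)^2=\frac12S^2-2W^2$. Therefore
\[
\overline Q=-\frac m{128}\big(S^2+20W^2\big),
\]
and it remains to check that $\|S^2+20W^2\|^2=64c$.

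For $n=1$, we have $\|a^4+2a^2b^2+b^4\|^2=24+16+24=64$.

For $n=2$, use the orthogonal coordinates
\[
s=\tfrac1{\sqrt2}(a_1+b_2,\,a_2-b_1),\qquad t=\tfrac1{\sqrt2}(a_1-b_2,\,a_2+b_1).
\]
In them $S=|s|^2+|t|^2$ and $2W=|s|^2-|t|^2$, so
\[
S^2+20W^2=6|s|^4+6|t|^4-8|s|^2|t|^2.
\]
The three terms have no monomial in common. The polynomials $|s|^4$ and $|t|^4$ have squared norm $64$, as just computed, and $|s|^2|t|^2$ has squared norm $16$. The total is $2\cdot36\cdot64+64\cdot16=64\cdot88$.
\end{proof}

\begin{proposition}\label{p:four}
As $k\to\infty$,
\[
\var(V[4])=\frac{c\,m^2}{32\pi}\area(U)\log k+O(k^2).
\]
\end{proposition}

\begin{proof}
The function $K_4(z)$ is a homogeneous quartic in the entries of $C(z)$. It is bounded, and it is radial by the rotation invariance of $\Phi_4$. By \eqref{far} and \eqref{fischer}, for $r=|z|\ge1$,
\[
K_4(z)=\frac4{\pi^2r^2}\langle Q\circ R_{r-\pi/4},Q\rangle+O(r^{-3}).
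\]
A continuous periodic function $g$ with mean $\bar g$ satisfies $\int_1^\rho g(r)\,dr/r=\bar g\log\rho+O_g(1)$, by integration by parts. Taking $\rho=k\operatorname{diam}(\D)$ and using Lemma \ref{l:avg}, we find
\[
\int_{|z|\le\rho}K_4(z)\,dz=2\pi\cdot\frac4{\pi^2}\cdot\frac{c\,m^2}{256}\log k+O(1)=\frac{c\,m^2}{32\pi}\log k+O(1).
\]
On the other hand, Proposition \ref{p:chaos} gives
\[
\var(V[4])=\int_{|z|\le\rho}K_4(z)\area\big(U\cap(U-z)\big)\,dz.
\]
The area in this integral differs from $\area(U)$ by at most $|z|\per(U)\ll k|z|$. Replacing it by $\area(U)$ therefore costs $O\big(k\int_{|z|\le\rho}|z|^{-1}dz\big)=O(k^2)$.
\end{proof}

\section{Higher order chaotic components}\label{s:high}

\begin{proposition}\label{p:high}
One has $\big\|V-V[0]-V[2]-V[4]\big\|_2\ll k$.
\end{proposition}

\begin{proof}
For a $3n\times3n$ matrix $M$ with $\|M\|<1$, let $\gamma_M(u,v)$ be the joint Gaussian density of two standard vectors with cross-covariance $M$. Define
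\[
G(M)=\iint\gamma_M(u,v)\,\mu(du)\,\mu(dv).
\]
Then $K(z)=G(C(z))$ whenever $\|C(z)\|<1$. Since $\mu$ has polynomial growth, $G$ is smooth and may be differentiated under the integral sign.

Taking Fourier transforms gives Price's identity $\partial\gamma_M/\partial M_{ij}=\partial_{u_i}\partial_{v_j}\gamma_M$ \cite{Pr}. Moreover, $\gamma_0(u,v)=\gamma(u)\gamma(v)$ and $\int\partial^\alpha\gamma\,d\mu=(-1)^{|\alpha|}\partial^\alpha\Phi(0)$. Hence the Taylor term of degree $q$ of $G$ at $M=0$ is
\[
\frac1{q!}\iint(\partial_u\cdot M\partial_v)^q\gamma(u)\gamma(v)\,\mu(du)\,\mu(dv)
=\frac1{q!}(\partial_u\cdot M\partial_v)^q\,\Phi_q(u)\Phi_q(v).
\]
By \eqref{fischer}, this equals $K_q(z)$ when $M=C(z)$. The odd terms vanish, so Taylor's theorem and \eqref{decay} give, for large $|z|$,
\[
K(z)-K_0(z)-K_2(z)-K_4(z)=O\big(\|C(z)\|^6\big)=O(|z|^{-3}).
\]
Together with Lemma \ref{l:L2}, this shows that $K-K_0-K_2-K_4\in L^1(\R^2)$. By orthogonality, \eqref{second} and Proposition \ref{p:chaos}, the square of the norm in the statement is
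\[
(n-1)\,m\area(U)+\int_{U^2}(K-K_0-K_2-K_4)(y-x)\,dx\,dy\ll\area(U).\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Central Limit Theorem}

The fourth moment theorem of Nualart and Peccati \cite{NuPe}, in its quantitative form \cite[Theorem 5.2.6]{NP}, states that a variable $F$ of unit variance in a Wiener chaos of order at least $2$ satisfies
\begin{equation}\label{fmt}
d_W(F,Z)\le\sqrt{\E[F^4]-3}.
\end{equation}

\begin{lemma}\label{l:cum}
One has $\E\big[V[4]^4\big]-3\var(V[4])^2\ll k^4$.
\end{lemma}

\begin{proof}
By Proposition \ref{p:chaos}, $\E[V[4]^4]$ is a fixed linear combination of integrals over $U^4$. Each integrand is the expectation of a product of four Wick monomials of degree $4$, in $\xi(x_1),\dots,\xi(x_4)$ respectively. By Wick's formula \cite[Theorem 3.12]{Ja}, this expectation is a sum of products of covariances. The sum runs over the pairings of the $16$ factors in which no pair lies within one monomial.

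Let $n_{ij}$ be the number of pairs joining $x_i$ to $x_j$. Each point belongs to four pairs, which forces
\[
n_{12}=n_{34},\qquad n_{13}=n_{24},\qquad n_{14}=n_{23},\qquad n_{12}+n_{13}+n_{14}=4.
\]
The pairings with some $n_{ij}=4$ contribute exactly $3\var(V[4])^2$. Put $\rho_{ij}=|x_i-x_j|^{-1/2}$. By \eqref{decay}, the term of any other pairing is at most a constant times
\[
(\rho_{12}\rho_{34})^{n_{12}}(\rho_{13}\rho_{24})^{n_{13}}(\rho_{14}\rho_{23})^{n_{14}},
\]
with all exponents at most $3$. This product is at most the cube of the largest of the three brackets, times the second largest. After relabeling the points, it suffices to bound
\[
\int_{U^4}\rho_{12}^3\rho_{34}^3\,\rho_{13}\rho_{24}\le\int_{U^4}\rho_{12}^3\rho_{34}^3\,\rho_{13}^2\ll k^{1/2}\cdot k^{1/2}\cdot k\cdot k^2=k^4.
\]
The first inequality uses $2\rho_{13}\rho_{24}\le\rho_{13}^2+\rho_{24}^2$ and symmetry. For the second, integrate in the order $x_2,x_4,x_3,x_1$, using $\int_U|x-y|^{-s}dy\ll k^{2-s}$ for $s=1$ and $s=3/2$.
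\end{proof}

\subsection{Proofs of Theorem \ref{thL} and Theorem \ref{thN}}

Write $V-\E[V]=V[4]+\mathcal R$. The remainder $\mathcal R$ is orthogonal to $V[4]$, and $\|\mathcal R\|_2\ll k$ by Lemma \ref{l:two} and Proposition \ref{p:high}. Lemma \ref{l:Phi} and Proposition \ref{p:four} now give
\[
\E[V]=m\area(\D)\,k^2,\qquad \var(V)=\frac{c\,m^2}{32\pi}\area(\D)\,k^2\log k+O(k^2).
\]
By \eqref{constants}, the factor $c\,m^2/(32\pi)$ equals $1/(256\pi)$ for $n=1$ and $11/(64\pi^3)$ for $n=2$. Substituting $k^2=4\pi^2E$ and $\log k=\frac12\log E+O(1)$, and using \eqref{scaling}, we obtain the stated means and variances.

Finally, let $F=V[4]/\sqrt{\var(V[4])}$. By Lemma \ref{l:cum}, Proposition \ref{p:four} and \eqref{fmt}, we have $d_W(F,Z)\ll1/\log k$. Moreover,
\[
\bigg\|\frac{V-\E[V]}{\sqrt{\var(V)}}-F\bigg\|_2\le\frac{2\|\mathcal R\|_2}{\sqrt{\var(V)}}\ll\frac1{\sqrt{\log k}}.
\]
The triangle inequality for $d_W$ completes the proof of both theorems.\qed

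\begin{thebibliography}{99}\small

\bibitem{AS} M. Abramowitz and I. A. Stegun. \emph{Handbook of Mathematical Functions}. National Bureau of Standards, 1964.

\bibitem{AW} J.-M. Aza\"is and M. Wschebor. \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.

\bibitem{Be77} M. V. Berry. Regular and irregular semiclassical wavefunctions. \emph{J. Phys. A} 10 (1977), 2083--2091.

\bibitem{Be02} M. V. Berry. Statistics of nodal lines and points in chaotic quantum billiards: perimeter corrections, fluctuations, curvature. \emph{J. Phys. A} 35 (2002), 3025--3038.

\bibitem{DNPR} F. Dalmao, I. Nourdin, G. Peccati and M. Rossi. Phase singularities in complex arithmetic random waves. \emph{Electron. J. Probab.} 24 (2019).

\bibitem{Ga} L. Gass. Spectral criteria for the asymptotics of local functionals of Gaussian fields and their application to nodal volumes and critical points. arXiv:2501.07356 (2025).

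\bibitem{Gr} F. Grotto. The missing central limit theorems for local functionals of Berry's random wave model. arXiv:2606.06489 (2026).

\bibitem{Ja} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{MPRW} D. Marinucci, G. Peccati, M. Rossi and I. Wigman. Non-universality of nodal length distribution for arithmetic random waves. \emph{Geom. Funct. Anal.} 26 (2016), 926--960.

\bibitem{MRW} D. Marinucci, M. Rossi and I. Wigman. The asymptotic equivalence of the sample trispectrum and the nodal length for random spherical harmonics. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020), 374--390.

\bibitem{NP} I. Nourdin and G. Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.

\bibitem{NPR} I. Nourdin, G. Peccati and M. Rossi. Nodal statistics of planar random waves. \emph{Comm. Math. Phys.} 369 (2019), 99--151. arXiv:1708.02281.

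\bibitem{NuPe} D. Nualart and G. Peccati. Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.} 33 (2005), 177--193.

\bibitem{PV} G. Peccati and A. Vidotto. Gaussian random measures generated by Berry's nodal sets. \emph{J. Stat. Phys.} 178 (2020), 996--1027.

\bibitem{Pr} R. Price. A useful theorem for nonlinear devices having Gaussian inputs. \emph{IRE Trans. Inform. Theory} 4 (1958), 69--72.

\bibitem{Sm} K. Smutek. Fluctuations of the nodal number in the two-energy planar Berry random wave model. arXiv:2402.18219 (2024).

\bibitem{ST} M. Stecconi and A. P. Todino. New chaos decomposition of Gaussian nodal volumes. arXiv:2505.22350 (2025).

\bibitem{Str} D. W. Stroock. Homogeneous chaos revisited. In \emph{S\'eminaire de Probabilit\'es XXI}, Lecture Notes in Math. 1247, Springer, 1987, 1--7.

\bibitem{Vi} A. Vidotto. A note on the reduction principle for the nodal length of planar random waves. \emph{Statist. Probab. Lett.} 174 (2021), 109090.

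\bibitem{Wi} I. Wigman. Fluctuations of the nodal length of random spherical harmonics. \emph{Comm. Math. Phys.} 298 (2010), 787--831.

\end{thebibliography}

\end{document}
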